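\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title[Complete symmetry algebras of B(C) type Toda systems]
{Complete symmetry algebras of B(C) type Toda systems and matrix quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

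\begin{abstract}
In this paper, we determine all symmetries of the $N$-component B(C) type Toda
hierarchy which are local on the lattice and have bounded degree in the
dressing coefficients over a time-independent denominator. Their dependence on
the times may be arbitrary. They form exactly the orthogonal (symplectic) Lie
algebra of $\C^{2N}((z^{-1}))$. It follows that every rational symmetry which
is polynomial in the times is of Orlov--Schulman type. The analogous theorems
are proved for the unconstrained $N$-component Toda hierarchy. We also enlarge
the coupled $\bigotimes^NQT_+$ algebra of Wang and Li to $2N\times2N$ matrices
over the whole quantum torus, correct its realization, and characterize the
natural quantum torus flows among all these symmetries.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The two-dimensional Toda hierarchy of Ueno and Takasaki \cite{UT} is one of the
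basic integrable systems of mathematical physics. It admits reductions of B and
C type \cite{UT} and multicomponent extensions \cite{UT,MMA,TZ}. These systems
have additional symmetries in the sense of Orlov and Schulman \cite{OS}, which
depend explicitly on the times. They form the algebra
$w_\infty\times w_\infty$ for the Toda hierarchy \cite{ASM}, and
$w^B_\infty\times w^B_\infty$ or $w^C_\infty\times w^C_\infty$ for its
reductions \cite{CTH,CH}. For the multicomponent Toda hierarchy see \cite{MMA}.

Wang and Li \cite{WL} introduced the $N$-component B(C) type Toda hierarchy.
Their main theorem states that it has the symmetry of a coupled
$\bigotimes^NQT_+$ algebra, that is, of $2N$ commuting copies of the positive
half of the quantum torus algebra. Similar constructions appear in
\cite{LH,LL,LC}, and recent work on additional symmetries includes
\cite{FGW,GWZC}. A larger supply of symmetries comes from Sato theory, where
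infinite classical Lie algebras act on Grassmannians \cite{Sato,JM}. In
particular, van de Leur \cite{vdL} found matrix $W_{1+\infty}$ symmetries of
the multicomponent KP hierarchy, and the $N$-component Toda hierarchy embeds in
the $2N$-component KP hierarchy \cite{UT,TZ}.

All of these works construct symmetries. To our knowledge, it has not been
decided whether there are others, even for $N=1$. Our main result,
Theorem~\ref{main}, settles this under a finiteness condition which we call
tameness: the tame symmetries correspond bijectively to the continuous
skew-adjoint operators on $\C^{2N}((z^{-1}))$. Rational symmetries which are
polynomial in the times are automatically tame. The construction of the flows
is an adaptation of Sato theory, and the new point is the converse. We show
that compatibility with just three flows forbids all poles on the Grassmannian,
and then we classify the vector fields without poles. As in \cite{WL},
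symmetries act on the dressing operators. The even constrained hierarchy of
\cite{WL} is not considered here.

The paper is arranged as follows. Section 2 recalls the hierarchy and gives
free coordinates on its phase space. Section 3 constructs the symmetries, and
Section 4 proves that there are no other tame ones. Section 5 identifies the
$w_\infty$ and quantum torus subalgebras. There we also show that the
particular flows of \cite{WL} do not obey the stated quantum torus relations,
and we give flows which do.

\section{The multicomponent B(C) type Toda hierarchy}

In this section we recall the hierarchy and describe its phase space. Fix
$N\geq1$. Put $\kappa=0$ for type B, $\kappa=1$ for type C, and
$\epsilon=(-1)^\kappa$. Bi-infinite matrices $P=(P_{rs})_{r,s\in\Z}$ have
$N\times N$ blocks. We write $P_+$ for the part with $s\geq r$ and
$P_-=P-P_+$. An $N\times N$ matrix is identified with the corresponding
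constant block diagonal matrix, and $E_{ab}$ denotes a matrix unit. Let
\[
\Lambda=(\delta_{s,r+1}I_N),\qquad \J=((-1)^s\delta_{r+s,-\kappa}I_N).
\]
The dressing operators are
\begin{equation}\label{S}
S_1=\sum_{i\geq0}\diag[c_i(s)]\Lambda^{-i},\qquad
S_2=\sum_{i\geq0}\diag[c'_i(s)]\Lambda^{i},
\end{equation}
with $c_0(s)=I_N$ and $\det c_0'(s)\neq0$, subject to the B(C) type constraint
\begin{equation}\label{con}
S_i\J S_i^T=\J,\qquad i=1,2.
\end{equation}
The block row $s$ of $S_1,S_2$ consists of the fields at the lattice site $s$.

\begin{definition}[\cite{WL}]
The multicomponent B(C) type Toda hierarchy, or MBTH(MCTH), is the system
\begin{equation}\label{sato}
\begin{aligned}
\pa_{t_{jk}}S_1&=-(B_{jk})_-S_1,&\pa_{t_{jk}}S_2&=(B_{jk})_+S_2,\\
\pa_{\bar t_{jk}}S_1&=-(\bar B_{jk})_-S_1,&
\pa_{\bar t_{jk}}S_2&=(\bar B_{jk})_+S_2,
\end{aligned}
\end{equation}
where $j\geq1$ is odd, $1\leq k\leq N$, $B_{jk}=S_1E_{kk}\Lambda^jS_1^{-1}$ and
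$\bar B_{jk}=S_2E_{kk}\Lambda^{-j}S_2^{-1}$.
\end{definition}

We put $t_{j,N+k}=-\bar t_{jk}$, so the times are $t_{ja}$ with
$1\leq a\leq2N$. The phase space $\mathcal P$ is the set of complex pairs
\eqref{S} satisfying \eqref{con}. In type B the constraint makes $c=c'_0(0)$
orthogonal, and we require $\det c=1$. The other component is equivalent to
this one under $S_2\mapsto S_2\diag(-1,1,\dots,1)$. Let $\A$ be the algebra of
functions on $\mathcal P$ generated by the entries of $S_1,S_2$.

Each row of $\Psi=(S_1,S_2)$ is a pair $(u,v)$ of sequences of row vectors in
$\C^N$, with $u_s=0$ for $s\gg0$ and $v_s=0$ for $s\ll0$. We identify the space
of such pairs with $V=\C^{2N}((z^{-1}))$ by
\[
(u,v)\longmapsto\Big(\sum_su_sz^s,\ \sum_sv_sz^{-s-\kappa}\Big).
\]
Multiplication by $z$ is then $(u,v)\mapsto(u\Lambda,v\Lambda^{-1})$. The
bilinear form $u\J u'^T-v\J v'^T$ becomes
\begin{equation}\label{form}
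\la f,g\ra=[z^{-\kappa}]\,f(z)\,\eta\,g(-z)^T,\qquad
\eta=\diag(\eta_1,\dots,\eta_{2N})=\diag(I_N,-\epsilon I_N),
\end{equation}
where $[z^{-\kappa}]$ takes the coefficient. We have
$\la g,f\ra=\epsilon\la f,g\ra$. Put
\[
V_{\leq d}=z^d\C^{2N}[[z^{-1}]],\qquad
V^{(r)}=\{(u,v):u_s=0\ (s\geq r),\ v_s=0\ (s<r)\}.
\]
For a commutative $\C$-algebra $R$ we write $V_R=R^{2N}((z^{-1}))$.

\begin{lemma}\label{bij}
Over any field containing $\C$, taking the span $W$ of the rows of $\Psi$ is a
bijection from the pairs satisfying \eqref{S} and \eqref{con} to the isotropic
subspaces which are complementary to every $V^{(r)}$.
\end{lemma}

\begin{proof}
The quotient $V/V^{(r)}$ has coordinates $u_s$ $(s\geq r)$ and $v_s$ $(s<r)$.
By triangularity, the block rows $\Psi_k$ with $k\geq r$ give a basis of its
$u$ part, and those with $k<r$ give a basis of its $v$ part. So $W$ is
complementary to $V^{(r)}$.

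Conversely, let $W$ be complementary to all $V^{(r)}$. The block row $\Psi_r$
must be the unique one in $W$ with $u_r=I_N$, $u_s=0$ for $s>r$, and $v_s=0$
for $s<r$. If $\lambda c_0'(r)=0$ for a row vector $\lambda$, then
$\lambda\Psi_r\in W\cap V^{(r+1)}=0$, so $\lambda=0$. Thus we get a pair
\eqref{S}, and its rows span $W$ by the first paragraph.

Finally, $W$ is isotropic if and only if
$S_1\J S_1^T\J^{-1}=S_2\J S_2^T\J^{-1}$. The left side is block lower
unitriangular and the right side is block upper triangular. Hence this equality
is equivalent to \eqref{con}.
\end{proof}

The spaces $E_\pm=\{(u,\pm(\sqrt{-1})^{\kappa}u)\}\subset\C^{2N}$ are isotropic
for $\eta$. They give a splitting $V=V_+\oplus V_-$ into isotropic subspaces
\[
V_+=E_+[z]\oplus z^{1-\kappa}E_-[z],\qquad
V_-=z^{-1}E_+[[z^{-1}]]\oplus z^{-\kappa}E_-[[z^{-1}]].
\]
Choose a basis $e_1,e_2,\dots$ of $V_+$ from the spaces $z^dE_\pm$, such that
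$e_1,\dots,e_{2N}$ span $E_+\oplus zE_+$. We write $\deg e_i$ for the degree in
$z$. Define $f_j\in V_-$ by $\la f_j,e_k\ra=\delta_{jk}$. Let $U$ be the set of
isotropic complements of $V_-$. Its elements are the spaces with a basis
\begin{equation}\label{w}
w_i=e_i+\sum_{j\geq1}y_{ij}f_j,\qquad y^T=-\epsilon y.
\end{equation}
From now on, $R$ is the polynomial ring in the independent entries of $y$, and
$\K$ is its fraction field. We denote by $W_R\subset V_R$ and
$W_\K\subset V_\K$ the spans of the generic vectors \eqref{w}. Note that
$W_\K^\perp=W_\K$ and $W_R=W_\K\cap V_R$.

\begin{lemma}\label{field}
The algebra $\A$ is a domain with fraction field $\K$. The rows of $\Psi$,
regarded as elements of $V_\K$, form a basis of $W_\K$.
\end{lemma}

\begin{proof}
Let $\mathcal P^\circ\subset\mathcal P$ be the set where $W\in U$. In type C we
have $V_-=V^{(0)}$, so $\mathcal P^\circ=\mathcal P$. In type B we have
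$W+V_{\leq0}=V$, and $W\cap V_{\leq0}$ is spanned by the rows of $\Psi_0$, whose
constant term is $(I_N,c)$. Hence $\mathcal P^\circ$ is given by
$\det(I_N+c)\neq0$. For any point of $\mathcal P$, the pair $(S_1,S_2g)$ lies in
$\mathcal P^\circ$ for a dense set of $g\in SO(N)$. So in both types
restriction to $\mathcal P^\circ$ is injective on $\A$.

For large $d$, a space $W\in U$ is complementary to $V^{(r)}$ exactly when the
$w_i$ with $\deg e_i\leq d$ give a basis of the finite-dimensional space
$V_{\leq d}/V^{(r)}$. This holds at the point $S_1=S_2=1$. It is therefore the
nonvanishing of a nonzero determinant $\Delta_r\in R$. Countably many nonzero
complex polynomials are simultaneously nonzero at some point, so
$R[\Delta_r^{-1}:r\in\Z]$ embeds in the functions on $\mathcal P^\circ$. It
contains $\A$ by Cramer's rule. Thus $\A\subset\K$, and Lemma~\ref{bij} over
$\K$ gives the last assertion. Each $w_i$ is recovered from finitely many rows
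of $\Psi$ by linear algebra over the fraction field of $\A$. So that field
contains all $y_{ij}$.
\end{proof}

\section{Symmetries of the MBTH(MCTH)}

In this section we construct the symmetries and define the class in which they
will be shown to be complete. A linear operator $A$ on $V$ is continuous if for
each $d$ there is $d'$ with $AV_{\leq d'}\subset V_{\leq d}$. Such an operator
extends to $V_R$ and $V_\K$. It commutes with the derivations of $\K$, which
are always taken to be $\C$-linear and act on $V_\K$ coefficientwise. Define
the adjoint by $\la Af,g\ra=\la f,A^*g\ra$, and put
\[
\g=\{A:V\to V\ \text{continuous},\ A^*=-A\}.
\]
This Lie algebra is orthogonal in type B and symplectic in type C. It contains
$z^jE_{aa}$ for odd $j$. Its elements are exactly the operators
\begin{equation}\label{FGH}
Ae_i=\sum_lG_{il}e_l-\sum_kF_{ik}f_k,\qquad
Af_j=\sum_lH_{jl}e_l-\sum_kG_{kj}f_k,
\end{equation}
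where $F^T=-\epsilon F$ and $H^T=-\epsilon H$, and where $H$ and each row of
$G$ have finitely many nonzero entries.

\begin{proposition}\label{delta}
For $A\in\g$ there is a unique derivation $\delta_A$ of $\K$ such that
$\delta_A+A$ preserves $W_\K$. The map $A\mapsto\delta_A$ is an injective Lie
algebra homomorphism, and
\begin{equation}\label{ric}
\delta_Ay=F+Gy+yG^T+yHy.
\end{equation}
Apply $A$ to each row of $\Psi$, write $A\Psi=(P_1S_1,P_2S_2)$, and put
$Q_A=P_1-P_2$. Then
\begin{equation}\label{flow}
\delta_AS_1=-(Q_A)_-S_1,\qquad\delta_AS_2=(Q_A)_+S_2,\qquad
Q_A\J=\la A\Psi,\Psi\ra,
\end{equation}
where $\la A\Psi,\Psi\ra$ is the matrix of pairings of rows.
\end{proposition}

\begin{proof}
Since $W_\K^\perp=W_\K$, the defining condition says
$\delta_Ay_{ik}=-\la Aw_i,w_k\ra$. By \eqref{FGH} this is \eqref{ric}, which
respects $y^T=-\epsilon y$. The operator
$[\delta_A+A,\delta_B+B]=[\delta_A,\delta_B]+[A,B]$ preserves $W_\K$, so
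$[\delta_A,\delta_B]=\delta_{[A,B]}$.

Let $y$ be supported in the upper left $n\times n$ corner, with $n\geq4$. The
same corner of \eqref{ric} is then the usual action of $\mathfrak{so}_{2n}$ or
$\mathfrak{sp}_{2n}$ on maximal isotropic subspaces. This action is faithful
because these algebras are simple. Hence $\delta_A=0$ forces $F=G=H=0$.

By Lemma~\ref{field}, $\delta_A\Psi+A\Psi=\Theta\Psi$ for a matrix $\Theta$
with finitely many nonzero entries in each row. Hence
$(\delta_AS_i)S_i^{-1}+P_i=\Theta$ for $i=1,2$, and
\[
Q_A=(\delta_AS_2)S_2^{-1}-(\delta_AS_1)S_1^{-1}.
\]
Taking triangular parts gives the first two formulas in \eqref{flow}. The third
follows from $S_i^{-1}\J=\J S_i^T$.
\end{proof}

Riccati equations such as \eqref{ric} are the familiar form of Sato's flows in
affine coordinates; see \cite{Tak}. For $A=z^jE_{kk}$ we get $Q_A=B_{jk}$, and
for $A=z^jE_{N+k,N+k}$ we get $Q_A=-\bar B_{jk}$. Therefore the $t_{ja}$ flow
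of \eqref{sato} is the derivation
\[
D_{ja}=\delta_{z^jE_{aa}}.
\]
Let $\A_d$ be the space of polynomials of degree at most $d$ in the entries of
the block rows $-d,\dots,d$ of $S_1,S_2$.

\begin{definition}
A \emph{symmetry} is a formal power series $X=\sum_\alpha t^\alpha X_\alpha$ in
the times, whose coefficients are derivations of $\K$, such that
\begin{equation}\label{sym}
\frac{\pa X}{\pa t_{ja}}+[D_{ja},X]=0\qquad\text{for all }j,a.
\end{equation}
It is \emph{tame} if, for every entry $f$ of $S_1,S_2$ and every finite set of
times, there are $h\in\K$ and $d\geq0$ such that $X_\alpha f\in h\A_d$ for all
monomials $t^\alpha$ in these times.
\end{definition}

Equation \eqref{sym} says that the flow $\dot S_i=X(S_i)$ commutes with
\eqref{sato}. It determines $X$ from its constant term $X_0$. Conversely, since
the $D_{ja}$ commute, every derivation $X_0$ extends to the formal symmetry
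$\exp(-\sum t_{ja}\ad D_{ja})X_0$. So a classification needs some finiteness
condition. Tameness is a weak one, because $h$ and $d$ may depend on $f$ and on
the set of times. For example, it holds if each $Xf$ is a finite sum of
rational functions of the fields multiplied by arbitrary power series in the
times.

\begin{proposition}\label{exist}
Let $\xi=\sum t_{ja}z^jE_{aa}$. For $A\in\g$ put $A(t)=e^{-\xi}Ae^{\xi}$, a
power series in the times with coefficients in $\g$. Then
\[
X_A=\delta_{A(t)}
\]
is a tame symmetry, and $A\mapsto X_A$ is an injective Lie algebra
homomorphism. Moreover
\begin{equation}\label{dt}
\pa X_A/\pa t_{ja}=-X_{[z^jE_{aa},A]}.
\end{equation}
\end{proposition}

\begin{proof}
We have $\pa A(t)/\pa t_{ja}=-[z^jE_{aa},A(t)]$. Together with
Proposition~\ref{delta} this gives everything except tameness. By \eqref{flow},
the block $(r,s)$ of $\delta_AS_i$ is at most cubic in the entries of the block
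rows $r$, $k$ and $-k-\kappa$, where $k$ lies between $r$ and $s$. This bound
does not depend on $A$, so it holds for all coefficients of $A(t)$.
\end{proof}

\section{Completeness of the symmetries}

In this section we prove that every tame symmetry is one of the $X_A$. Only the
three flows
\[
D_j=\sum_aD_{ja}=\delta_{z^j},\qquad j=1,3,5,
\]
are needed to determine its constant term. They preserve $R$ by \eqref{ric}.
Hence $\nabla_j=D_j+z^j$ preserves $W_R$, and it acts on $T=W_R\otimes_RW_R$ by
the Leibniz rule.

For a derivation $\delta$ of $\K$ define
\[
\beta_\delta:T\to\K,\qquad\beta_\delta(w\otimes w')=\la\delta w,w'\ra.
\]
This map is well defined and $R$-linear because $W_R$ is isotropic. It
satisfies $\beta_\delta(w_i\otimes w_k)=\delta y_{ik}$. Since $z^j$ is
skew-adjoint, $D_j\la f,g\ra=\la\nabla_jf,g\ra+\la f,\nabla_jg\ra$. Also
$[\nabla_j,\delta]=[D_j,\delta]$. Therefore
\begin{equation}\label{flat}
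D_j\beta_\delta(\omega)=\beta_{[D_j,\delta]}(\omega)
+\beta_\delta(\nabla_j\omega),\qquad\omega\in T.
\end{equation}
We filter $T$ by the finitely generated submodules $T_n$ spanned by the
$w_i\otimes w_k$ with $\deg e_i+\deg e_k\leq n$.

\begin{lemma}\label{gr}
The graded module $\gr T$ is free over $R[z_1,z_2]$, with homogeneous
generators of degree at most $2$. The operator $\nabla_j$ maps $T_n$ into
$T_{n+j}$ and acts on $\gr T$ as multiplication by $z_1^j+z_2^j$.
\end{lemma}

\begin{proof}
Filter $W_R$ by the degree in $z$. The step of degree $d$ is spanned by the
$w_i$ with $\deg e_i\leq d$. Taking leading terms embeds $\gr W_R$ in
$R^{2N}[z]$. The image in degree $d\geq1$ is $z^dR^{2N}$. In degree $0$ it is
$R^{2N}$ in type C, and a free complement of $R\otimes E_-$ in type B. So
$\gr W_R$ is free over $R[z]$ with generators of degree $0$ or $1$. As $D_j$
does not raise the degree, $\nabla_j$ induces multiplication by $z^j$. Now use
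$\gr T=\gr W_R\otimes_R\gr W_R$.
\end{proof}

The next lemma says that the first flow has no invariant hypersurface in $U$.

\begin{lemma}\label{darboux}
If $p\in R$ is irreducible, then $p$ does not divide $D_1p$.
\end{lemma}

\begin{proof}
For $f\in R$ put
\[
\omega_f=\frac12\sum\frac{\pa f}{\pa y_{ik}}
(w_i\otimes w_k-\epsilon\,w_k\otimes w_i),
\]
where the sum is over the independent entries of $y$. This is the only
antisymmetric (type B) or symmetric (type C) tensor with
$\beta_\delta(\omega_f)=\delta f$ for all $\delta$. By \eqref{flat},
$\beta_\delta(\nabla_1\omega_f)=\delta D_1f$. Hence
$\nabla_1\omega_f=\omega_{D_1f}$.

Suppose that $D_1p=gp$ with $g\in R$. Then $\nabla_1$ acts on $T/pT$, and there
$\nabla_1\omega_p=g\omega_p$. Some partial derivative of $p$ is nonzero and has
smaller degree than $p$, so $\omega_p\neq0$ in $T/pT$. Multiplication by $g$
preserves the filtration. Hence the leading term of $\omega_p$ in $\gr(T/pT)$
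is killed by $z_1+z_2$. This is impossible, because by Lemma~\ref{gr} this
module is free over the domain $(R/pR)[z_1,z_2]$.
\end{proof}

We can now remove the poles. Coprimality of symbols plays a role here similar
to the one it has in the symbolic method for evolution equations \cite{MNW}.

\begin{lemma}\label{poles}
If $X$ is a tame symmetry, then $X_0R\subset R$.
\end{lemma}

\begin{proof}
In $X$, put $t_{ja}=x_j$ for $j=1,3,5$ and all $a$, and set the other times to
zero. Call the result $\bar X$. Then $\pa_{x_j}\bar X+[D_j,\bar X]=0$. With
$\mathcal D_j=\pa_{x_j}+D_j$ and $\beta=\beta_{\bar X}$, formula \eqref{flat}
becomes
\begin{equation}\label{flat2}
\mathcal D_j\beta(\omega)=\beta(\nabla_j\omega),\qquad j=1,3,5.
\end{equation}

Let $\mathcal F\subset\K[[x_1,x_3,x_5]]$ be the space of series whose
coefficients have a common denominator in $R$. Each row of $\Psi$ is a finite
$\K$-linear combination of the $w_i$, so its entries have a common denominator.
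The same is then true of each space $h\A_d$. By tameness, $\bar Xf\in\mathcal F$
for all entries $f$ of $S_1,S_2$. By the Leibniz rule this holds for all
$f\in\K$. Hence $\beta(T)\subset\mathcal F$.

Fix an irreducible $p\in R$. For $\Phi\in\mathcal F$, let $\ord\Phi$ be the
largest order of a pole along $p$ among its coefficients, and put
$\ord\Phi=-\infty$ if there is no pole. The derivations $D_j$ preserve $R$, and
$\pa_{x_j}$ does not increase $\ord$. By Lemma~\ref{darboux}, $D_1$ raises the
order of any pole by exactly one. Thus
\begin{equation}\label{ord}
\ord\mathcal D_j\Phi\leq\ord\Phi+1,\qquad\ord\mathcal D_1\Phi=\ord\Phi+1.
\end{equation}
Let $o_n$ be the maximum of $\ord\beta(\omega)$ over $\omega\in T_n$. It exists
because $T_n$ is finitely generated. By \eqref{flat2} and \eqref{ord},
$o_{n+1}\geq o_n+1$.

The binary forms
\[
\sigma_2=\frac{z_1^3+z_2^3}{z_1+z_2},\qquad
\sigma_4=\frac{z_1^5+z_2^5}{z_1+z_2}
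\]
vanish where $-z_1/z_2$ is a primitive third, respectively fifth, root of
unity. They are thus coprime of degrees $2$ and $4$, so the ideal they generate
contains all forms of degree at least $5$. Let $n\geq7$ and $\omega\in T_n$. By
Lemma~\ref{gr} there are $\omega'\in T_{n-2}$ and $\omega''\in T_{n-4}$ with
$[\omega]=\sigma_2[\omega']+\sigma_4[\omega'']$ in $\gr_nT$. Multiplying by
$z_1+z_2$ gives
\[
\nabla_1\omega-\nabla_3\omega'-\nabla_5\omega''\in T_n.
\]
Apply $\beta$, use \eqref{flat2} and \eqref{ord}, and take the maximum over
$\omega$. We obtain
\[
o_n+1\leq\max(o_{n-2}+1,\ o_{n-4}+1,\ o_n)=o_n.
\]
Therefore $o_n=-\infty$ for all $n$. So no coefficient of
$\bar Xy_{ik}=\beta(w_i\otimes w_k)$ has a pole along $p$. Since $R$ is a
unique factorization domain and $p$ was arbitrary, $X_0y_{ik}\in R$.
\end{proof}

To control poles outside $U$ we use a second chart. Let $\gamma$ act as $z^2$
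on $E_+((z^{-1}))$ and as $z^{-2}$ on $E_-((z^{-1}))$. It preserves
\eqref{form} and commutes with $z$. The splitting $\gamma V_+\oplus\gamma V_-$
is obtained from $V_+\oplus V_-$ by exchanging $e_1,\dots,e_{2N}$ with
$f_1,\dots,f_{2N}$. Write $y$ in blocks according to the index sets
$I=\{1,\dots,2N\}$ and $J=\{2N+1,\dots\}$. Then $U\cap\gamma U$ is the set
$\det y_{II}\neq0$, which is nonempty also in type B because $2N$ is even. In
the exchanged basis, the coordinates of the chart $\gamma U$ are
\[
\begin{pmatrix}
y_{II}^{-1}&y_{II}^{-1}y_{IJ}\\
-y_{JI}y_{II}^{-1}&y_{JJ}-y_{JI}y_{II}^{-1}y_{IJ}
\end{pmatrix}.
\]
The same formula inverts this change of coordinates. So the polynomial ring
$R'$ of functions on $\gamma U$ also has fraction field $\K$.

\begin{lemma}\label{poles2}
If $X$ is a tame symmetry, then $X_0R'\subset R'$.
\end{lemma}

\begin{proof}
The space $\gamma^{-1}W_\K$ has a basis \eqref{w} with a matrix $y'$ whose
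independent entries freely generate $R'$. It is stable under $\nabla_j$ because
$\gamma$ commutes with $z$. Hence $D_j$ is given by the same formula
\eqref{ric} in $y'$ as in $y$. Each row of $\Psi$ is a finite $\K$-linear
combination of the vectors $\gamma w_i(y')\in V_{R'}$, so its entries have a
common denominator in $R'$. The proofs of Lemmas~\ref{gr}--\ref{poles} now
apply with $R'$ and $\gamma^{-1}W_\K$ in place of $R$ and $W_\K$.
\end{proof}

We need the following classical facts. Let $n\geq4$, and let $\Gr_n$ be a
connected component of the variety of maximal isotropic subspaces of a
$2n$-dimensional orthogonal or symplectic space. It is smooth and projective.
Its tangent space at $Z$ is $\bigwedge^2Z^*$ or $S^2Z^*$, respectively. The
complement of its open Schubert cell is an irreducible divisor. Every global
vector field on $\Gr_n$ comes from a unique element of $\mathfrak{so}_{2n}$ or
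$\mathfrak{sp}_{2n}$ \cite{Dem}.

\begin{lemma}\label{global}
A derivation $\delta$ of $\K$ which preserves both $R$ and $R'$ equals
$\delta_A$ for some $A\in\g$.
\end{lemma}

\begin{proof}
Since $\delta R\subset R$, the form $\la\delta w,w'\ra$ on $W_\K$ specializes
to a bilinear form on every $W\in U$, depending regularly on $W$. It is
antisymmetric in type B and symmetric in type C. The same holds on $\gamma U$,
and the two specializations agree on $U\cap\gamma U$.

Let $n\geq\max(2N,4)$. Take $\Gr_n$ in the span of
$e_1,\dots,e_n,f_1,\dots,f_n$, choosing the component which contains the span
of $e_1,\dots,e_n$. For $Z\in\Gr_n$ put
$\hat Z=Z\oplus\operatorname{span}(e_i:i>n)$. Restricting our form from
$\hat Z$ to $Z$ gives a regular vector field on the open set where
$\hat Z\in U\cup\gamma U$. This set contains the open cell, where $\hat Z\in U$.
It also contains the span of $f_1,\dots,f_{2N},e_{2N+1},\dots,e_n$, which lies
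outside the open cell and belongs to $\Gr_n$ because $2N$ is even. So the
complement of this set has codimension at least two. The vector field therefore
extends to $\Gr_n$ and comes from $\mathfrak{so}_{2n}$ or $\mathfrak{sp}_{2n}$.

In coordinates, for $y$ supported in the $n\times n$ corner and $i,k\leq n$,
\[
\delta y_{ik}=(F_n+G_ny+yG_n^T+yH_ny)_{ik}
\]
with unique matrices $F_n=-\epsilon F_n^T$, $G_n$ and $H_n=-\epsilon H_n^T$. By
uniqueness they are the corners of infinite matrices $F,G,H$.

It remains to check the finiteness conditions in \eqref{FGH}. Let $i\neq k$,
$l\notin\{i,k\}$ and $j\neq i$. In $\delta y_{ik}$, the coefficient of $y_{lk}$
is $G_{il}$ and the coefficient of $y_{ij}y_{lk}$ is $H_{jl}$. Both vanish once
$l$ exceeds all indices occurring in the polynomial $\delta y_{ik}$. So each
row of $G$ has finitely many nonzero entries. Taking $(i,k)=(1,2)$ and $(2,1)$
shows that $H$ has finitely many nonzero columns, and by symmetry finitely many
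nonzero rows. Thus \eqref{FGH} defines $A\in\g$, and $\delta=\delta_A$ by
\eqref{ric}.
\end{proof}

We arrive at the main theorem.

\begin{theorem}\label{main}
For every $N\geq1$, the tame symmetries of the $N$-component B(C) type Toda
hierarchy form a Lie algebra, and $A\mapsto X_A$ is an isomorphism from $\g$
onto it. In particular, every tame symmetry is at most cubic in the entries of
$S_1,S_2$.
\end{theorem}

\begin{proof}
Let $X$ be a tame symmetry. By Lemmas~\ref{poles}, \ref{poles2} and
\ref{global}, $X_0=\delta_A$ for some $A\in\g$. The symmetries $X$ and $X_A$
have the same constant term, so they are equal. The rest is
Proposition~\ref{exist} and \eqref{flow}.
\end{proof}

The method also applies to the unconstrained $N$-component Toda hierarchy. This
is \eqref{sato} for all $j\geq1$, without \eqref{con}. In this case we let
$\A_d$ involve also the block columns $-d,\dots,d$ of $S_1^{-1},S_2^{-1}$. In
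types B and C this would not change the notion of tameness, because of
\eqref{con}.

\begin{theorem}\label{typeA}
The tame symmetries of the unconstrained $N$-component Toda hierarchy are the
flows $X_A=\delta_{A(t)}$, where $\delta_A$ is given by the first two formulas
of \eqref{flow} and $A$ is any continuous operator on $V$. The operator $A$ is
unique up to adding a scalar.
\end{theorem}

\begin{proof}
Take $\kappa=1$ and keep \eqref{form} as an auxiliary form. Lemmas~\ref{bij}
and \ref{field} hold without isotropy, with $y$ an arbitrary matrix. The space
$W_\K^\perp$ has the basis $w_k^\perp=e_k+\sum_jy_{jk}f_j$. Define $S_i^\perp$
by $S_i\J(S_i^\perp)^T=\J$. The rows of $\Psi^\perp=(S_1^\perp,S_2^\perp)$ lie
in $W_\K^\perp$, and up to signs and order they are the columns of
$S_1^{-1},S_2^{-1}$.

Proposition~\ref{delta} now reads $\delta_Ay_{ik}=-\la Aw_i,w_k^\perp\ra$ and
$Q_A\J=\la A\Psi,\Psi^\perp\ra$, so $X_A$ is a tame symmetry as before. In
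\eqref{FGH} and \eqref{ric}, $F$ and $H$ have no symmetry, and $G^T$ is
replaced by an independent matrix $G'$ with finitely many nonzero entries in
each column.

For odd $j$, the operator $\nabla_j$ preserves $W_R^\perp=\bigoplus Rw_k^\perp$
because $z^j$ is skew-adjoint. Put $T=W_R\otimes_RW_R^\perp$ and
$\omega_f=\sum(\pa f/\pa y_{ik})\,w_i\otimes w_k^\perp$. Each row of
$\Psi^\perp$ has a common denominator in $R$ and in $R'$, for the same reason
as each row of $\Psi$. So the proofs of Lemmas~\ref{gr}--\ref{poles2} are
unchanged.

In Lemma~\ref{global} use the Grassmannian of all $n$-planes in $\C^{2n}$. Its
tangent space at $Z$ is $(Z\otimes Z^\perp)^*$, and its global vector fields
form $\mathfrak{gl}_{2n}/\C$ \cite{Dem}. With the normalization $G_{11}=0$,
which removes the scalars, we get unique matrices with
$\delta y=F+Gy+yG'+yHy$. For $l\notin\{i,k\}$, the coefficients of $y_{lk}$ and
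$y_{il}$ in $\delta y_{ik}$ are $G_{il}$ and $G'_{lk}$. The coefficient of
$y_{1j}y_{l1}$ in $\delta y_{11}$ is $H_{jl}$ for all $j,l$. This gives the
required finiteness conditions.
\end{proof}

\section{The $w_\infty$ and quantum torus symmetries}

In this section we locate the familiar algebras inside $\g$. Put
$\theta=z\pa_z+\kappa/2$, and let $E_{ab}$ send the $b$-th unit vector to the
$a$-th. By \eqref{form},
\begin{equation}\label{adj}
z^*=-z,\qquad\theta^*=-\theta,\qquad E_{ab}^*=\eta_a\eta_bE_{ba}.
\end{equation}
Thus $\pa_z^*=z\pa_zz^{-1}$ in type B and $\pa_z^*=\pa_z$ in type C. Let
$\mathfrak w$ be the Lie algebra of skew-adjoint operators in
$\C((z^{-1}))[\pa_z]$. It is the completion of $w^B_\infty$ or $w^C_\infty$ in
negative powers of $z$.

If $A(u,v)=(u\Gamma,0)$ for a band matrix $\Gamma$, then
$Q_{A(t)}=\mathcal W_1\Gamma\mathcal W_1^{-1}$, where
$\mathcal W_1=S_1\exp(\sum_{j,\,k\leq N}t_{jk}E_{kk}\Lambda^j)$ is the wave
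operator. The matrices $\Lambda$ and $\diag[s]\Lambda^{-1}$, which are dressed
to the Lax and Orlov--Schulman operators, correspond to $z$ and $\pa_z$. Hence
the operators $E_{kk}(z^n\pa_z^m-(z^n\pa_z^m)^*)$ with $k\leq N$ give the
additional flows attached to $S_1$ in \cite{CTH,WL}. The indices $k>N$ give the
analogous flows attached to $S_2$. The next theorem shows that these flows are
complete. It does not assume tameness.

\begin{theorem}\label{poly}
A symmetry of the MBTH(MCTH) is polynomial in each of the times if and only if
it equals $X_A$ with $A=\diag(A_1,\dots,A_{2N})$ and $A_a\in\mathfrak w$. It is
independent of the times if and only if every $A_a$ is an odd element of
$\C((z^{-1}))$. The same statements hold for the unconstrained hierarchy with
skew-adjointness and oddness omitted.
\end{theorem}

\begin{proof}
Such a symmetry has only finitely many terms in any finite set of times, so it
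is tame. Hence it equals some $X_A$. By \eqref{dt}, there is $r$ with
$(\ad zE_{aa})^{r+1}A=0$ for all $a$. For $b\neq a$, the entry $(a,b)$ of this
equation is $z^{r+1}A_{ab}=0$, so $A$ is diagonal. The entry $(a,a)$ gives
$(\ad z)^{r+1}A_a=0$.

A continuous operator on $\C((z^{-1}))$ which commutes with $z$ is
multiplication by its value at $1$. So $(\ad z)^rA_a$ is multiplication by a
Laurent series $h$, and $(\ad z)^r$ kills $A_a-(-1)^rh\pa_z^r/r!$. By induction
$A_a$ is a differential operator. Conversely, diagonal differential operators
of order at most $r$ give $A(t)$ of degree at most $r$ in the times.

If $X_A$ is independent of the times, each $[zE_{aa},A]$ is a scalar, and it
vanishes because it is supported in a single diagonal entry. So $A_a$ is a
Laurent series, and it is skew-adjoint exactly when it is odd. The converse is
clear.
\end{proof}

Now fix $q\in\C^*$, not a root of unity, and a value of $\log q$. The operators
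$z^nq^{m\theta}$ with $n,m\in\Z$ are linearly independent and span the quantum
torus $QT$. This realization was used for the Toda hierarchy by Nakatsu and
Takasaki \cite{NT}. Subalgebras of $\mathfrak{gl}_n(QT)$ defined by
anti-involutions are studied in \cite{BB}. Let $\Pi$ be the projection of $V$
which keeps the powers $z^s$ with $s\equiv1\pmod4$. For $n,m\in\Z$ and
$1\leq a,b\leq2N$ define
\begin{align*}
\mathsf X^{ab}_{n,m}&=X_{u-u^*},&u&=u^{ab}_{n,m}=E_{ab}z^nq^{m\theta},\\
\mathsf Y^{ab}_{n,m}&=X_{v-v^*},&v&=v^{ab}_{n,m}=E_{ab}z^{4n}q^{m\theta/4}\Pi.
\end{align*}
For $a\leq N<b$ these flows mix the two dressing operators. Finally, let
$\pa_j=\sum_a\pa/\pa t_{ja}$ act on the explicit time dependence of a symmetry.

\begin{theorem}\label{torus}
The following statements hold for the MBTH(MCTH).

\noindent{\rm(i)} The symmetries $\mathsf Y^{ab}_{n,m}$ are linearly
independent and span a copy of $\mathfrak{gl}_{2N}(QT)$:
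\begin{equation}\label{QT}
[\mathsf Y^{ab}_{n,m},\mathsf Y^{cd}_{l,k}]
=\delta_{bc}q^{ml}\mathsf Y^{ad}_{n+l,m+k}
-\delta_{ad}q^{nk}\mathsf Y^{cb}_{n+l,m+k}.
\end{equation}
Those with $a=b$ and $n,m\geq0$ span the coupled $\bigotimes^NQT_+$ algebra.

\noindent{\rm(ii)} The symmetries $\mathsf X^{ab}_{n,m}$ span a copy of the
skew-adjoint part of $\mathfrak{gl}_{2N}(QT)$. All linear relations among them
follow from
\[
\mathsf X^{ab}_{n,m}=-(-1)^n\eta_a\eta_bq^{-nm}\mathsf X^{ba}_{n,-m},
\]
and their commutators are
\begin{align*}
[\mathsf X^{ab}_{n,m},\mathsf X^{cd}_{l,k}]
={}&\delta_{bc}q^{ml}\mathsf X^{ad}_{n+l,m+k}
-\delta_{ad}q^{nk}\mathsf X^{cb}_{n+l,m+k}\\
&-(-1)^l\eta_c\eta_dq^{-lk}
\big(\delta_{bd}q^{ml}\mathsf X^{ac}_{n+l,m-k}
-\delta_{ac}q^{-nk}\mathsf X^{db}_{n+l,m-k}\big).
\end{align*}

\noindent{\rm(iii)} Let $m\geq1$. A tame symmetry $X$ satisfies
\begin{equation}\label{airy}
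(1-q^m)^3\,\pa_3X=(1-q^{3m})\,\pa_1^3X
\end{equation}
if and only if it is a possibly infinite linear combination of the
$\mathsf X^{ab}_{n,0}$ and $\mathsf X^{ab}_{n,m}$ with $n$ bounded above.
\end{theorem}

\begin{proof}
From $q^\theta z=qzq^\theta$ and \eqref{adj} we get
\[
u^{ab}_{n,m}u^{cd}_{l,k}=\delta_{bc}q^{ml}u^{ad}_{n+l,m+k},\qquad
(u^{ab}_{n,m})^*=(-1)^n\eta_a\eta_bq^{-nm}u^{ba}_{n,-m}.
\]
For any operators $u,u'$ having adjoints,
\begin{equation}\label{skew}
[u-u^*,u'-u'^*]=g-g^*,\qquad g=[u,u']-[u,u'^*].
\end{equation}
Since the $u^{ab}_{n,m}$ are linearly independent, these formulas and
Proposition~\ref{exist} prove (ii).

The projection $\Pi$ commutes with $E_{ab}$, $z^4$ and $\theta$. So the
$v^{ab}_{n,m}$ obey the same multiplication rule as the $u^{ab}_{n,m}$. They
are linearly independent because $q$ is not a root of unity. The adjoint
$\Pi^*$ keeps the powers with $s\equiv-1-\kappa\pmod4$, so
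$\Pi\Pi^*=\Pi^*\Pi=0$. Hence $[v,v'^*]=0$ and $(v-v^*)\Pi=v$ for these
operators. Now \eqref{skew} gives (i).

For (iii), write $X=X_A$ by Theorem~\ref{main}. Put $\mu=q^m$, $\ell A=zA$ and
$\rho A=Az$. By \eqref{dt}, equation \eqref{airy} says that $A$ is killed by
\[
(1-\mu)^3(\ell^3-\rho^3)-(1-\mu^3)(\ell-\rho)^3
=3\mu(\mu-1)(\ell-\rho)(\rho-\mu\ell)(\rho-\mu^{-1}\ell).
\]
The operators $\ell,\rho$ commute and are invertible on the space of continuous
operators, and $1,\mu,\mu^{-1}$ are distinct. So this holds exactly when
$A=A_0+A_1+A_{-1}$ with $A_iz=\mu^izA_i$. The last condition says that
$A_iq^{-im\theta}$ commutes with $z$, that is, it is a matrix over
$\C((z^{-1}))$. Since $A=\frac12(A-A^*)$, the linear relations in (ii) give the
assertion.
\end{proof}

\begin{remark}
The main theorem of \cite{WL} asserts the relations
\[
[\pa_{n,m},\pa_{l,k}]=(q^{ml}-q^{nk})\pa_{n+l,m+k}
\]
for flows different from the $\mathsf Y^{aa}_{n,m}$. Those attached to $S_1$
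are the $X_A$ with $A=E_{aa}d_{n,m}$, $a\leq N$, where
\[
d_{n,m}=q^{mz}e^{n\pa_z}-(q^{mz}e^{n\pa_z})^*
\]
is expanded formally in $\log q$. By the injectivity in
Proposition~\ref{exist}, these flows do not satisfy those relations. In type B
we have $d_{n,0}=\frac{n}{z+n}e^{n\pa_z}$, so
\[
[d_{1,0},d_{2,0}]=\frac{2}{(z+1)(z+2)(z+3)}\,e^{3\pa_z}\neq0.
\]
In type C we have $d_{1,0}=0$, so the relation for $[d_{1,0},d_{0,1}]$ would
force $d_{1,1}=0$, whereas $d_{1,1}=(q^z-q^{-z-1})e^{\pa_z}$.
Theorem~\ref{torus}(i) shows that the algebra proposed in \cite{WL} is
nevertheless an algebra of symmetries. It is the diagonal nonnegative part of
$\mathfrak{gl}_{2N}(QT)$, which lies in the complete algebra $\g$ of
Theorem~\ref{main}.
\end{remark}

\end{document}
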